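\documentclass[11pt,oneside,leqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newcommand{\X}{\overline{X}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\lau}[1]{(\!(#1)\!)}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\numberwithin{equation}{section}
\newtheorem*{THM}{Main Result}
\swapnumbers
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Thm}[equation]{Theorem}

\title{Fiber Integration on the Demailly Tower by Cauchy's Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Demailly tower. Fiber integration. Cauchy's formula.}

\begin{document}
\begin{abstract}
We give a short proof of Darondeau's formula for intersection numbers on the
logarithmic Demailly tower. Instead of pushing a class down the tower, we
expand it on the top level in products of Chern classes of quotient bundles.
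Cauchy's formula for a simple pole gives all the coefficients of this
expansion, and only one of its terms survives integration along the fibers.
\end{abstract}
\maketitle

\section{Introduction}

Consider a compact complex manifold \(\X\), a simple normal crossing divisor
\(D\) on it, possibly empty, and a subbundle \(V\subset T_{\X}(-\log D)\) of
rank \(r+1\). These data determine a tower of \(\PP^r\)-bundles
\[
  \X_\kappa\to\X_{\kappa-1}\to\dotsb\to\X_0=\X,
\]
the \textsl{Demailly tower} (\cite{Dem,DL}), to which the nonconstant entire
curves in \(\X\setminus D\) tangent to \(V\) can be lifted. Morse inequalities
reduce the existence of differential equations for these curves to the
positivity of intersection numbers on \(\X_\kappa\) (see \cite{DMR}). Such
numbers are integrals of polynomials in the classes
\[
  v_j:=c_1\bigl(\OO_{\X_1}(1)\bigr)+\dotsb+c_1\bigl(\OO_{\X_j}(1)\bigr)
  \qquad{\scriptstyle(j=1,\dotsc,\kappa)}.
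\]

In \cite{Dar}, Darondeau expresses these integrals as coefficients of an
explicit series. He iterates the push-forward formula for a projective bundle,
from the top of the tower downwards, and obtains a formula with truncated
series. A second argument, based on estimates of supports and degrees, removes
the truncation.

In the earlier note \cite{Neg}, Negut proves a general theorem on projective
towers. Combined with Darondeau's computation of Segre classes, it also yields
the formula, and this is the shortest route that we know in the literature.
Negut descends the tower through a chain of partially integrated generating
series, and compares consecutive ones by binomial expansion and reindexing.

In \cite{DP}, Darondeau and Pragacz carry out the descent for flag bundles,
where no denominators occur. In \cite{Ber}, B\'erczi proves an analogous
residue formula on the Demailly tower by equivariant localization, again level
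by level.

The proof given here stays on the top level. We multiply Darondeau's series by
the Chern polynomials of \(\kappa\) natural bundles of rank \(r\). The product
then has a single simple pole in each variable in turn, so that its constant
term is found by substitution. This constant term is the very class to be
integrated, and the formula follows by counting degrees.

\medskip
To state the result, let \([m]\) denote extraction of the coefficient of a
monomial \(m\). For a vector bundle \(E\), write
\[
  c_{1/t}(E):=\sum_{k\geq0}c_k(E)\,t^{-k},
  \qquad
  s_{1/t}(E):=c_{1/t}(E)^{-1}=\sum_{k\geq0}s_k(E)\,t^{-k};
\]
both sums are finite. With the convention \(t_0:=0\), set
\[
  \Phi_\kappa
  :=\prod_{1\leq i<j\leq\kappa}\frac{t_j-t_i}{t_j-2t_i}
    \prod_{2\leq i<j\leq\kappa}\frac{t_j-2t_i}{t_j-2t_i+t_{i-1}}
  =\prod_{1\leq i<j\leq\kappa}\frac{t_j-t_i}{t_j-2t_i+t_{i-1}},
\]
and expand each factor in powers of \(1/t_j\):
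\[
  \frac{t_j-t_i}{t_j-2t_i+t_{i-1}}
  =\Bigl(1-\frac{t_i}{t_j}\Bigr)
   \sum_{p\geq0}\Bigl(\frac{2t_i-t_{i-1}}{t_j}\Bigr)^{p}.
\]
This makes \(\Phi_\kappa\) a power series in
\(t_1/t_2,\dotsc,t_{\kappa-1}/t_\kappa\) with integer coefficients. It is the
iterated Laurent expansion for \(t_1\ll\dotsb\ll t_\kappa\) prescribed in
\cite{Dar}.

\begin{THM}[Darondeau]
For every polynomial \(f\in H^\bullet(\X)[t_1,\dotsc,t_\kappa]\), of any
degree,
\[
  \int_{\X_\kappa}f(v_1,\dotsc,v_\kappa)
  =\bigl[t_1^r\dotsm t_\kappa^r\bigr]
  \biggl(\Phi_\kappa\int_{\X}f(t_1,\dotsc,t_\kappa)\,
  s_{1/t_1}(V)\dotsm s_{1/t_\kappa}(V)\biggr).
\]
\end{THM}

\subsection*{Ingredients and credits}
The proof uses the Whitney formula, the projection formula, the fact that a
linear space has degree one, and the formal version of Cauchy's formula:
\begin{equation}\label{eq:cauchy}
  [t^0]\,\frac{g(t)}{1-v/t}
  =[t^0]\Bigl(g(t)\sum_{m\geq0}v^mt^{-m}\Bigr)
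  =g(v)
  \qquad\text{for every polynomial }g.
\end{equation}
It involves no truncation, no estimate and no partially integrated series. It
does not use the push-forward formula for a projective bundle either: that
formula comes out as the case \(\kappa=1\).

The twist by the line bundles \(L_i\) below and the Whitney computation in
Lemma~\ref{lem:whitney} are Darondeau's; we reprove what we need. Identity
\eqref{eq:cauchy} also underlies Negut's resummation. On a single projective
bundle, the Chern classes of the universal quotient are classically dual to the
powers of the hyperplane class (see \cite[\S2.2]{Jia}), and their generating
polynomial plays the role of a B\'ezoutian. That a residue is the top
coefficient of a normal form is likewise familiar (see \cite[\S4]{CDS}). What
we have not seen elsewhere is the direct proof of the whole expansion,
Proposition~\ref{prop:expansion}, and its use in place of the descent.

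\section{The Demailly tower and its quotient bundles}

\subsection*{Construction of the tower (\cite{Dem,DL})}
Start from \((\X_0,D_0,V_0):=(\X,D,V)\). For \(i\geq1\), let
\(\pi_i\colon\X_i\to\X_{i-1}\) be the bundle of lines in \(V_{i-1}\), and put
\(D_i:=\pi_i^{-1}(D_{i-1})\). The logarithmic differential of \(\pi_i\) is
surjective, and its kernel is the relative tangent bundle \(T_i\), of rank
\(r\). One defines \(V_i\subset T_{\X_i}(-\log D_i)\) as the inverse image,
under this differential, of the tautological line
\(\OO_{\X_i}(-1)\subset\pi_i^*V_{i-1}\). From now on we omit pullbacks. The
Euler sequence and the definition of \(V_i\) read
\begin{gather*}
  0\to\OO_{\X_i}\to V_{i-1}\otimes\OO_{\X_i}(1)\to T_i\to0,\\
  0\to T_i\to V_i\to\OO_{\X_i}(-1)\to0.
\end{gather*}

\subsection*{The quotient bundles}
Put \(L_0:=\OO_{\X_0}\) and \(L_i:=L_{i-1}\otimes\OO_{\X_i}(-1)\), so that
\(c_1(L_i)=-v_i\), with \(v_0:=0\). Define the rank \(r\) bundle
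\[
  Q_i:=T_i\otimes L_i\quad\text{on }\X_i.
\]
After tensoring by \(L_i\), the two sequences become
\begin{gather}
  0\to L_i\to V_{i-1}\otimes L_{i-1}\to Q_i\to0,\label{eq:first}\\
  0\to Q_i\to V_i\otimes L_i\to L_i^{\otimes2}\otimes L_{i-1}^\vee\to0.
  \label{eq:second}
\end{gather}

\section{Fiber integration by Cauchy's formula}

Write \(H:=H^\bullet(\X_\kappa)\). Chern classes have even degree, so they are
central in \(H\), and substituting them for variables respects products.

\subsection*{Chern classes of the quotient bundles}

\begin{Lem}\label{lem:whitney}
For \(j=1,\dotsc,\kappa\), one has in \(H[[1/t]]\)
\[
  c_{1/t}(Q_j)\,s_{1/t}(V)\prod_{1\leq i<j}\frac{t-v_i}{t-2v_i+v_{i-1}}
  =\frac{1}{1-v_j/t}.
\]
\end{Lem}
\begin{proof}
The case \(j=1\) is the Whitney formula for \eqref{eq:first}. Computing
\(c_{1/t}(V_j\otimes L_j)\) from \eqref{eq:first} with \(i=j+1\) and from
\eqref{eq:second} with \(i=j\) gives
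\[
  (t-v_{j+1})\,c_{1/t}(Q_{j+1})=(t-2v_j+v_{j-1})\,c_{1/t}(Q_j).
\]
Hence, from \(j\) to \(j+1\), both sides of the statement are multiplied by
\((t-v_j)/(t-v_{j+1})\).
\end{proof}

\subsection*{Expansion on the top level}
Given \(f\in H^\bullet(\X)[t_1,\dotsc,t_\kappa]\), define classes
\(a_{k_1,\dotsc,k_\kappa}\in H^\bullet(\X)\) by
\[
  a_{k_1,\dotsc,k_\kappa}
  :=\bigl[t_1^{k_1}\dotsm t_\kappa^{k_\kappa}\bigr]
  \Bigl(\Phi_\kappa\,f(t_1,\dotsc,t_\kappa)\,
  s_{1/t_1}(V)\dotsm s_{1/t_\kappa}(V)\Bigr).
\]

\begin{Prop}\label{prop:expansion}
In \(H\), one has
\[
  f(v_1,\dotsc,v_\kappa)
  =\sum_{0\leq k_1,\dotsc,k_\kappa\leq r}
  a_{k_1,\dotsc,k_\kappa}\;c_{k_1}(Q_1)\dotsm c_{k_\kappa}(Q_\kappa).
\]
\end{Prop}
\begin{proof}
Since each \(Q_j\) has rank \(r\), the right-hand side is the constant term of
the product \(f\,\Gamma_1\dotsm\Gamma_\kappa\), taken in the ring
\(H\lau{1/t_1}\dotsm\lau{1/t_\kappa}\), where
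\[
  \Gamma_j:=c_{1/t_j}(Q_j)\,s_{1/t_j}(V)
  \prod_{1\leq i<j}\frac{t_j-t_i}{t_j-2t_i+t_{i-1}}
  \ \in\ H[t_1,\dotsc,t_{j-1}][[1/t_j]].
\]
For \(0\leq j\leq\kappa\), let \(P_j\) be the result of substituting
\(t_1=v_1,\dotsc,t_j=v_j\) in \(f\,\Gamma_{j+1}\dotsm\Gamma_\kappa\).

By Lemma~\ref{lem:whitney}, the factor \(\Gamma_j\) of \(P_{j-1}\) has become
\(1/(1-v_j/t_j)\). The other factors of \(P_{j-1}\), and hence their product,
lie in \(H[t_j]\lau{1/t_{j+1}}\dotsm\lau{1/t_\kappa}\): they are series in the
later variables whose coefficients are polynomials in \(t_j\). Applying
\eqref{eq:cauchy} to each coefficient of this product, we get
\[
  [t_j^0]\,P_{j-1}=P_j\qquad{\scriptstyle(j=1,\dotsc,\kappa)}.
\]
So the constant term of \(P_0=f\,\Gamma_1\dotsm\Gamma_\kappa\) is
\(P_\kappa=f(v_1,\dotsc,v_\kappa)\).
\end{proof}

\subsection*{Integration formula}
Let \(\pi:=\pi_1\circ\dotsb\circ\pi_\kappa\colon\X_\kappa\to\X\).

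\begin{Thm}\label{thm:push}
In \(H^\bullet(\X)\), one has
\(\pi_*f(v_1,\dotsc,v_\kappa)=a_{r,\dotsc,r}\).
\end{Thm}
\begin{proof}
For \(k<r\), the class \((\pi_j)_*c_k(Q_j)\) has negative degree, so it
vanishes. On a fiber \(\PP^r\) of \(\pi_j\), with hyperplane class \(h\),
sequence \eqref{eq:first} gives \(c(Q_j)=1/(1-h)\). Thus \(c_r(Q_j)\) restricts
to \(h^r\), and \((\pi_j)_*c_r(Q_j)=1\). By the projection formula,
\(\pi_*\bigl(c_{k_1}(Q_1)\dotsm c_{k_\kappa}(Q_\kappa)\bigr)\) is therefore
\(1\) if all the \(k_j\) equal \(r\), and \(0\) otherwise. Now apply \(\pi_*\)
to Proposition~\ref{prop:expansion}.
\end{proof}

The Main Result follows by integrating over \(\X\). Indeed, \(\Phi_\kappa\) has
integer coefficients and \(f\,s_{1/t_1}(V)\dotsm s_{1/t_\kappa}(V)\) is a
Laurent polynomial, so \(\int_{\X}\) commutes with multiplication by
\(\Phi_\kappa\) and with coefficient extraction. \qed

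\end{document}
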